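\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}
\newcommand{\cov}{\mathrm{cov}(\mathcal M)}

\title[$o$-Bounded free topological groups and $Q$-points]{$o$-Bounded free topological groups\\ with and without $Q$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

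\begin{abstract}
We prove in ZFC that the free topological group $F(X)$ of a Tychonov space $X$ is $o$-bounded if and only if all continuous metrizable images of $X$ satisfy a selection principle which we call the chain Scheepers property. This solves a problem of Hern\'andez, Robbie, and Tkachenko. Banakh, Repov\v s, and Zdomskyy showed that the usual Scheepers property suffices if there are no $Q$-points. We show that their characterization is independent of ZFC: it fails under CH, and under $\mathfrak b=\mathfrak d$ it is equivalent to the absence of $Q$-points. On the other hand, we construct a model in which it holds although $Q$-points exist.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the problem of C.~Hern\'andez, D.~Robbie, and M.~Tkachenko \cite{HRT00} of describing the Tychonov spaces $X$ for which the free topological group $F(X)$ is $o$-bounded. We give a description which needs no additional axioms.

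A topological group $G$ is \emph{$o$-bounded} if, given neighborhoods $U_n$, $n\in\w$, of its identity, one can find finite sets $K_n\subset G$ with $G=\bigcup_nK_nU_n$. We call $G$ \emph{two-sided Scheepers} if the $K_n$ can always be chosen so that each finite subset of $G$ lies in one of the sets $K_nU_n\cap U_nK_n$.

By an \emph{array} on a space $T$ we mean a family $\la U_{n,m}\ra_{n,m\in\w}$ of open sets such that $U_{n,0}\subset U_{n,1}\subset\cdots$ and $\bigcup_mU_{n,m}=T$ for each $n$. A Lindel\"of space $T$ is \emph{Menger} (resp.\ \emph{Scheepers}) if for each array there is $b\in\w^\w$ such that every point (resp.\ finite subset) of $T$ lies in $U_{n,b(n)}$ for some $n$. Passing to tails of the array, one can replace ``some $n$'' by ``infinitely many $n$''.

For the free abelian topological group $A(X)$ the problem was solved by L.~Zdomskyy \cite[Theorem 1]{Zd06}.

\begin{theorem}\label{ab}
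For a Tychonov space $X$, the group $A(X)$ is $o$-bounded exactly when all continuous metrizable images of $X$ are Scheepers.
\end{theorem}

T.~Banakh, D.~Repov\v s, and L.~Zdomskyy \cite[Theorem 1.2]{BRZ10} proved that the absence of $Q$-points implies the statement
\begin{equation}\tag{E}
\text{for every Tychonov $X$, \ $F(X)$ is $o$-bounded if and only if $A(X)$ is.}
\end{equation}
Here a free ultrafilter on $\w$ is a \emph{$Q$-point} if for each $g\in\w^\w$ it contains a \emph{$g$-sparse} set, that is, a set $L$ with $g(l)<l'$ for all $l<l'$ in $L$. As reported in \cite{BRZ10}, a ZFC proof of (E) had been announced earlier, but it breaks down in the presence of a $Q$-point. To our knowledge, both the provability of (E) and the original problem have remained open.

We define a Lindel\"of space $T$ to be \emph{chain Scheepers} if for each array on $T$ there is $b\in\w^\w$ such that for every finite $F\subset T$ and every $k\ge1$ there are numbers
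$$n_0<n_1<\dots<n_k\le b(n_0)\quad\text{with}\quad F\subset U_{n_0,n_1}\cap U_{n_1,n_2}\cap\dots\cap U_{n_{k-1},n_k}.$$
Taking $k=1$, we see that such spaces are Scheepers. Our main result is the following theorem of ZFC.

\begin{theorem}\label{main}
For every Tychonov space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $F(X)$ is $o$-bounded;
\item all finite powers of $F(X)$ are $o$-bounded;
\item $F(X)$ is two-sided Scheepers;
\item every continuous metrizable image of $X$ is chain Scheepers.
\end{enumerate}
\end{theorem}

If there are no $Q$-points, then Scheepers spaces are chain Scheepers (Proposition~\ref{noQ}), so Theorem~\ref{main} contains the main result of \cite{BRZ10}. In general the new property cannot be replaced by the old one. For the cardinals $\mathfrak b$, $\mathfrak d$, $\mathfrak u$, and $\cov$ we refer to \cite{Bl10}.

\begin{theorem}\label{fail}
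Each of the following assumptions yields a Scheepers space $X\subset\w^\w$ such that $A(X)$ is $o$-bounded and $F(X)$ is not:
\begin{enumerate}
\item $\mathfrak b=\mathfrak d$ and there is a $Q$-point;
\item $\cov=\mathfrak d$ and $\mathfrak d$ is regular (for instance, CH, MA, or $\mathfrak d=\w_1$ holds);
\item the universe is obtained by a finite support iteration of nontrivial ccc posets whose length has uncountable cofinality.
\end{enumerate}
\end{theorem}

Thus (E) is independent of ZFC. The space $X$ also shows that \cite[Theorem 9.1]{BRZ10} can fail for the family of all free ultrafilters, which answers the question in \cite[Remark 9.3]{BRZ10}.

\begin{corollary}\label{bd}
Under $\mathfrak b=\mathfrak d$, the statement \textup{(E)} holds if and only if there are no $Q$-points.
\end{corollary}

Both alternatives are consistent with $\mathfrak b=\mathfrak d$, see \cite{Mi80}. The corollary suggests that (E) might be outright equivalent to the absence of $Q$-points. This is not so.

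\begin{theorem}\label{model}
It is consistent with ZFC that there is a $Q$-point and every Menger space is chain Scheepers. In particular, \textup{(E)} is consistent with the existence of $Q$-points.
\end{theorem}

Several of our tools come from earlier work. The group $H(\IR_+)$ and the link between $Q$-points and composition of functions appear in \cite[Theorem 6.4]{BRZ10}. That theorem concerns a uniform version of the Scheepers property and does not provide a Scheepers topological space. Our example belongs to the tradition of concentrated sets built from scales \cite{BT06,TZ08,STZ21}, and we obtain ultrafilters from Cohen reals as in \cite{Ca88,KSZ26}. The poset behind Theorem~\ref{model} is a relative of Matet forcing \cite{Ma88}, and its analysis uses chains of idempotent ultrafilters in the manner of \cite{Go92,BBH94}. Its application to Menger spaces is inspired by the groupwise density argument of \cite{Zd05}. H.~Mildenberger \cite{Mi24} used iterated Matet-type forcing to obtain $Q$-points together with $\mathfrak u<\mathfrak d$; we do not rely on her construction.

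Section~\ref{s_chain} translates the chain Scheepers property into combinatorics, and Section~\ref{s_groups} relates it to topological groups. The example is built in Section~\ref{s_ex}. Sections~\ref{s_poset} and \ref{s_ext} contain the forcing construction, which is needed only for Theorem~\ref{model}. The theorems stated above are derived in Section~\ref{s_final}.

\section{Chain Scheepers spaces}\label{s_chain}

Let $\IS\subset\w^\w$ be the set of nondecreasing functions $f$ with $f(n)>n$ for all $n$. It is a semigroup under composition, and $f\circ g\ge\max\{f,g\}$ for $f,g\in\IS$. We write $f^k$ for the $k$-th iterate of $f$. For an infinite $E\subset\w$ we define $\nu_E\in\IS$ by $\nu_E(n)=\min\{e\in E:e>n\}$. A family of functions is \emph{dominating} if each $b\in\w^\w$ satisfies $b\le^*f$ for some member $f$. For an ultrafilter $\U$, the relation $f\le_\U g$ means that $\{n:f(n)\le g(n)\}\in\U$.

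Given an array on $T$, we assign to each $x\in T$ the function $f_x\in\IS$,
$$f_x(n)=\min\{m>n:x\in U_{i,m}\text{ for all }i\le n\}.$$
The sets $\{x:f_x(n)\le m\}$ again form an array.

\begin{lemma}\label{semigroup}
A Lindel\"of space $T$ is chain Scheepers if and only if for each array on $T$ the subsemigroup of $\IS$ generated by $\{f_x:x\in T\}$ is not dominating.
\end{lemma}

\begin{proof}
Suppose that no element of the semigroup dominates $b$. Given a nonempty finite $F\subset T$ and $k\ge1$, let $g$ be the composition, in any order, of the functions $f_x$, $x\in F$. Choose $n$ with $g^k(n)\le b(n)$. The numbers $n_i=g^i(n)$ form the required chain.

Conversely, let $b$ witness the chain Scheepers property for the array formed by the sets $\{x:f_x(n)\le m\}$. Consider $f=f_{x_j}\circ\dots\circ f_{x_1}$. For each $k\ge j$, a chain $n_0<\dots<n_k$ for $\{x_1,\dots,x_j\}$ satisfies $f(n_0)\le n_j\le b(n_0)$ and $k\le b(n_0)$. Hence $f(n)\le b(n)$ for infinitely many $n$.
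\end{proof}

\begin{proposition}\label{noQ}
If some Scheepers space is not chain Scheepers, then there is a $Q$-point.
\end{proposition}

\begin{proof}
Take an array on this space $T$ for which the functions $f_x$ generate a dominating semigroup. As $T$ is Scheepers, there are $b\in\IS$ and a free ultrafilter $\U$ with $f_x\le_\U b$ for all $x\in T$. Put $p_j=b^j(0)$, let $\pi:\w\to\w$ take the value $j$ on $[p_j,p_{j+1})$, and let $\V=\pi(\U)$. We show that $\V$ is a $Q$-point.

Fix $h\in\IS$. There are $k\ge1$ and a maximum $g$ of finitely many functions $f_x$ such that $g^k(p_j)>p_{h(j)+2}$ for all $j$ beyond some $j_0$. The set $S=\pi(\{n:g(n)\le b(n)\})\setminus[0,j_0]$ belongs to $\V$, and $g(p_j)\le p_{j+2}$ for $j\in S$.

For $j>j_0$ the set $S\cap[j,h(j)]$ has fewer than $2k$ elements. Otherwise it contains $j_1,\dots,j_k$ with $j_{i+1}\ge j_i+2$, and induction gives $g^k(p_j)\le p_{j_k+2}\le p_{h(j)+2}$. Taking every $2k$-th element, we therefore split $S$ into $2k$ sets that are $h$-sparse. One of them is in $\V$.
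\end{proof}

\section{The chain Scheepers property in topological groups}\label{s_groups}

\begin{proposition}\label{upper}
A second countable topological group $G$ that is algebraically generated by a chain Scheepers subspace $T$ is two-sided Scheepers.
\end{proposition}

\begin{proof}
Let $U_n$, $n\in\w$, be neighborhoods of the identity $e$. Fix finite symmetric sets $e\in D_0\subset D_1\subset\cdots$ with dense union. Choose open symmetric neighborhoods $V_n\subset U_n$ of $e$ such that $V_{n+1}^2\subset V_n$ and $V_{n+1}d\subset dV_n$ for all $d\in D_n$. Put
$$O_{n,m}=\{x\in T:x,x^{-1}\in D_{m-1}V_{n+1}\}\quad\text{for }m\ge n+2,$$
and $O_{n,m}=\emptyset$ for $m<n+2$. This is an array. Let $b$ witness the chain Scheepers property for it, and let $K_n$ be the finite symmetric set of all products of $b(n)$ elements of $D_{b(n)}$.

Let $E\subset G$ be finite and symmetric. There are $k\ge1$ and a nonempty finite $F\subset T$ such that each element of $E$ has the form $x_j\cdots x_1$ with $j\le k$ and $x_i\in F\cup F^{-1}$. Take a chain $n_0<\dots<n_k\le b(n_0)$ for $F$. Then $n_i\ge n_{i-1}+2$, and $x_i\in d_iV_{n_{i-1}+1}$ for some $d_i\in D_{n_i-1}$. Hence
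$$V_{n_i}x_i\subset d_iV_{n_i-1}V_{n_{i-1}+1}\subset d_iV_{n_{i-1}}.$$
Applying this for $i=j,\dots,1$, we get $x_j\cdots x_1\in d_j\cdots d_1V_{n_0}$. Since $j\le n_k\le b(n_0)$, it follows that $E\subset K_{n_0}V_{n_0}$. By symmetry, $E\subset V_{n_0}K_{n_0}$ as well.
\end{proof}

\begin{proposition}\label{lower}
If $T$ is metrizable and $F(T)$ is $o$-bounded, then $T$ is chain Scheepers.
\end{proposition}

\begin{proof}
Embed $T$ into a Banach space and extend the embedding to a continuous homomorphism on $F(T)$. By $o$-boundedness, for each $\varepsilon>0$ countably many $\varepsilon$-balls cover $T$. So $T$ is Lindel\"of.

Fix an array on $T$. For each $n$ take a locally finite partition of unity $\la\lambda_m\ra_{m\in\w}$ such that $\lambda_m$ vanishes outside $\{x:f_x(n)\le m\}$. The function $\varphi_n=\sum_mm\lambda_m$ is continuous, and $\varphi_n(x)\ge f_x(n)\ge1$.

Let $H(\IR_+)$ be the homeomorphism group of $[0,\infty)$ with the compact-open topology. For $x\in T$ let $g_x\in H(\IR_+)$ be linear between consecutive integers, with $g_x(0)=0$ and $g_x(n)=g_x(n-1)+\varphi_n(x)$ for $n\ge1$. The map $x\mapsto g_x$ is continuous, so it extends to a continuous homomorphism $\Phi:F(T)\to H(\IR_+)$.

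The sets $U_n=\{w\in F(T):\Phi(w)(n)<n+1\}$ are neighborhoods of the identity. Applying $o$-boundedness to all tails of this sequence, we find nonempty finite sets $K_n$ such that each $w\in F(T)$ lies in $K_nU_n$ for infinitely many $n$. Choose integers $b(n)\ge\max\{\Phi(v)(n+1):v\in K_n\}$. If $n\ge1$ and $w=x_j\cdots x_1\in K_nU_n$, where $x_i\in T$, then
$$f_{x_j}\circ\dots\circ f_{x_1}(n)\le\Phi(w)(n)\le b(n).$$
It remains to apply Lemma~\ref{semigroup}.
\end{proof}

\section{A Scheepers space that is not chain Scheepers}\label{s_ex}

Let $\U$ be a free ultrafilter. A Lindel\"of space $T$ is \emph{$\U$-Menger} if for each array on $T$ the family $\{f_x:x\in T\}$ is $\le_\U$-bounded. This property is preserved by continuous images. We call a set $D\subset\IS$ \emph{$\U$-small} if it is $\U$-Menger as a subspace of $\w^\w$ and there is a nondecreasing unbounded $\psi\in\w^\w$ such that $d\circ\psi\le_\U\mathrm{id}$ for all $d\in D$.

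\begin{theorem}\label{example}
Suppose that $\U$ is a $Q$-point, $\kappa$ is an infinite regular cardinal, and $\la D_\alpha\ra_{\alpha<\kappa}$ is an increasing chain of $\U$-small sets whose union is dominating. Then there is a Scheepers space $X\subset\w^\w$ that is not chain Scheepers.
\end{theorem}

\begin{proof}
Fewer than $\kappa$ functions are always dominated by members of a single $D_\alpha$, and hence they are $\le_\U$-bounded. Consequently, a union of fewer than $\kappa$ many $\U$-Menger subspaces of $\w^\w$ is $\U$-Menger.

Fix $\alpha<\kappa$, and let $\psi$ witness that $D_\alpha$ is $\U$-small. We may assume that $\psi\le\mathrm{id}$. Using the $\U$-Menger property twice, we find $c,c'\in\IS$ with $d\le_\U c$ and $d\circ c\le_\U c'$ for all $d\in D_\alpha$. As $\U$ is a $Q$-point, there is $L\in\U$ with $c'(l)\le\psi(l')$ for all $l<l'$ in $L$. For $d\in D_\alpha$ put
$$L_d=\{l\in L:d(c(l))\le c'(l)\}\in\U.$$
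Write $l^-$ and $l^+$ for the predecessor and the successor of $l$ in $L_d$. Then
\begin{equation}\label{order}
l<c(l)<d(c(l))\le\psi(l^+)\le l^+\quad\text{for }l\in L_d.
\end{equation}
Define $x_d,y_d\in\w^\w$ by
$$x_d(l)=d(c(l))\quad\text{and}\quad y_d(c(l))=l^+\quad\text{for }l\in L_d,$$
all other values being $0$. These points depend continuously on $d\in D_\alpha$, so the set $X_\alpha=\{x_d,y_d:d\in D_\alpha\}$ is $\U$-Menger. (The objects $\psi,c,L_d,x_d,y_d$ depend on $\alpha$, which will be clear from the context.) Let $Q$ be the countable set of eventually zero sequences, and put
$$X=Q\cup\bigcup_{\alpha<\kappa}X_\alpha.$$

\emph{The space $X$ is not chain Scheepers.} For the array $\{x\in X:x(n)\le m\}$ we have $f_x(n)\ge\max_{i\le n}x(i)$. If $d\in D_\alpha$, $l\in L_d$, and $c(l)\le n<c(l^+)$, then
$$f_{x_d}(f_{y_d}(n))\ge f_{x_d}(l^+)\ge d(c(l^+))\ge d(n).$$
Thus $d\le^*f_{x_d}\circ f_{y_d}$, and Lemma~\ref{semigroup} applies.

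\emph{The space $X$ is Scheepers.} Fix an array $\la U_{n,m}\ra$ on $X$. Let $Q_r$ be the finite set of all $q\in Q$ that are bounded by $r$ and vanish outside $[0,r]$. Choose $\theta\in\IS$ such that
\begin{equation}\label{modulus}
\text{if $x\in X$ agrees below $\theta(r)$ with some $q\in Q_r$, then $x\in U_{n,\theta(r)}$ for all $n\le r$.}
\end{equation}
Let $\rho(l)$ be the largest $r$ with $\theta(r)\le l$, or $0$ if there is none. The function $\rho$ is finite-to-one, and $\rho\le\mathrm{id}$. Take $\beta<\kappa$ such that $\theta$ is dominated by a member of $D_\beta$.

Let $\alpha\ge\beta$ and $d\in D_\alpha$. The set of non-minimal $l\in L_d$ satisfying $\theta(\psi(l))\le l$ and $\theta(l)\le c(l)$ is in $\U$. Consider such an $l$. We have $\psi(l)\le\rho(l)$ and $\theta(\rho(l))\le l$. By \eqref{order} applied to $l^-$, the point $x_d$ agrees below $l$ with an element of $Q_{\rho(l)}$, and $y_d$ agrees below $c(l)$ with an element of $Q_l$. Now \eqref{modulus} gives $x_d,y_d\in U_{\rho(l),\theta(l)}$.

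The set $Q\cup\bigcup_{\alpha<\beta}X_\alpha$ is $\U$-Menger. Applying this to the array $\la U_{\rho(l),m}\ra_{l,m}$, we obtain $b\ge\theta$ such that $\{l:x\in U_{\rho(l),b(l)}\}\in\U$ for all $x$ in this set. By the previous paragraph the same holds for all $x\in X$. Choose $b'$ with $b'(\rho(l))\ge b(l)$ for all $l$. Then each finite subset of $X$ lies in some $U_{n,b'(n)}$.
\end{proof}

\begin{proposition}\label{hyp}
Each of the assumptions of Theorem~\ref{fail} implies the hypothesis of Theorem~\ref{example}.
\end{proposition}

\begin{proof}
In case (1), let $\kappa=\mathfrak d$ and let the $D_\alpha$ be the initial segments of a dominating family $\{d_\xi:\xi<\kappa\}\subset\IS$. Being of size less than $\mathfrak b$, they are $\U$-Menger for every free ultrafilter $\U$. If $g\in\IS$ dominates $D_\alpha$, we can take $\psi(l)=\max(\{0\}\cup\{r:g(r)\le l\})$.

In cases (2) and (3) there are a regular uncountable $\kappa$ and an increasing chain $\la M_\alpha\ra_{\alpha<\kappa}$ of models with the following properties: each $M_{\alpha+1}$ contains a Cohen generic set $L_\alpha\subset\w$ over $M_\alpha$, and the sets $D_\alpha=\IS\cap M_\alpha$ have dominating union. In case (2) we take $\kappa=\mathfrak d$ and elementary submodels of size less than $\kappa$ of a large $H(\chi)$. In case (3) we take a cofinal sequence of intermediate extensions, any two of which are infinitely many stages apart.

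For $d\in D_\alpha$ let $L_{\alpha,d}\in M_{\alpha+1}$ be the set of non-minimal $l\in L_\alpha$ such that $d(\max(L_\alpha\cap l))\le l$ and $d(l)<\nu_{L_\alpha}(l)$. This set is $d$-sparse, and it decreases when $d$ increases. By genericity it has infinite intersection with every infinite subset of $\w$ lying in $M_\alpha$. By induction on $\alpha$, all finite intersections of the sets $L_{\alpha,d}$ are infinite. So these sets belong to a free ultrafilter $\U$, which is a $Q$-point. The function $\psi(l)=\max(\{0\}\cup(L_\alpha\cap l))$ is as required for $D_\alpha$, and $D_\alpha$ is $\le_\U$-bounded by $\nu_{L_\alpha}$.

Finally, for any array on $D_\alpha$ the functions $f_x$ are dominated by members of a single $D_\beta$. In case (2) this holds because $|D_\alpha|<\kappa$. In case (3) the array is coded by a real in some $M_\beta\supset M_\alpha$, and then all $f_x$ lie in $M_\beta$. Hence $D_\alpha$ is $\U$-Menger.
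\end{proof}

\section{A forcing notion}\label{s_poset}

In this section and the next the ground model $V$ satisfies CH. We shall add sets $\mu_\alpha\subset\w$ for $\alpha<\w_2$. Informally, a condition builds countably many of them in $\w$ rounds. In each round an ordinal $\gamma$ is played, and only the sets $\mu_\alpha$ with $\alpha<\gamma$ may receive new elements.

Put $\top=\w_2$. An \emph{alphabet} is a countable set $\Gamma$ of ordinals $\le\top$ containing $0$ and $\top$. Its elements are \emph{letters}, and the letters other than $\top$ are also called \emph{coordinates}. For an ordinal $\gamma\le\top$ let $\gamma^\Gamma$ be the least letter $\ge\gamma$, and let $\gamma\wedge\eta=\min\{\gamma,\eta\}$. Both operations are applied to sequences termwise. We write $0^m$ and $\top^m$ for constant sequences of length $m$.

A \emph{threshold function} is a finite-to-one map $k:\Gamma\to\w$ with $k(0)=k(\top)=0$. A letter $\gamma$ is \emph{available after} $s\in\Gamma^{<\w}$ if at least $k(\gamma)$ terms of $s$ are $\ge\gamma$. This depends only on $s\wedge\gamma$. A term of a sequence is \emph{legal} if it is available after the preceding terms, and a sequence is \emph{legal} if all its terms are. There are only finitely many legal sequences of each length.

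A \emph{condition} $p\in\IP$ consists of an alphabet $\Gamma_p$, a threshold function $k_p$ on it, natural numbers $n^p_0<n^p_1<\cdots$ called \emph{marks}, and finite sets $p(s,\alpha)\subset\w$. These sets are defined for all $s\in\Gamma_p^{<\w}$ and all coordinates $\alpha$, and satisfy:
\begin{itemize}
\item[(C1)] for each $\alpha$, the set $p(s,\alpha)$ depends only on $s\wedge(\alpha+1)$;
\item[(C2)] $p(s,\alpha)\subset p(s\cc\gamma,\alpha)\subset p(s,\alpha)\cup[|s|,\infty)$. The first inclusion is an equality if $\gamma\le\alpha$, and it is proper if $\gamma>\alpha$ and $|s|\ge k_p(\alpha)$.
\end{itemize}

Let $\Gamma'\supset\Gamma$ be alphabets. A \emph{simulation} is a map $\sigma:(\Gamma')^{<\w}\to\Gamma^{<\w}$ preserving end-extension, together with numbers $l_0\le i_0<l_1\le i_1<\cdots$, such that $|\sigma(t)|=l_{|t|}$ and
\begin{itemize}
\item[(S1)] for each $\eta\le\top$, the sequence $\sigma(t)\wedge\eta$ depends only on $t\wedge\eta$;
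\item[(S2)] if $j<|t|$, then $\sigma(t)(i)\le\sigma(t)(i_j)=t(j)^\Gamma$ for all $i\in[l_j,l_{j+1})$.
\end{itemize}
The positions $i_j$ are called \emph{marked}, and $\sigma(\emptyset)$ is the \emph{stem} of $\sigma$.

We write $q\le p$ if $\Gamma_q\supset\Gamma_p$ and there is a simulation $\sigma:\Gamma_q^{<\w}\to\Gamma_p^{<\w}$ that sends $q$-legal sequences to $p$-legal ones and satisfies
\begin{equation}\label{ext}
n^q_j=n^p_{i_j}\quad\text{and}\quad q(t,\alpha)=p(\sigma(t),\alpha)
\end{equation}
for all $j$, all $t$, and all coordinates $\alpha$ of $p$. We then say that $q\le p$ \emph{via} $\sigma$. A composition of simulations is a simulation, so $\le$ is a preorder. The next observation follows directly from (S1) and (S2).

\begin{observation}\label{obs}
Let $\sigma:(\Gamma')^{<\w}\to\Gamma_p^{<\w}$ be a simulation, $k'$ a threshold function on $\Gamma'$, and $\gamma\in\Gamma'$ a letter with $k'(\gamma)\ge k_p(\gamma^{\Gamma_p})$.
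\begin{enumerate}
\item If $\gamma$ is $k'$-available after $t$, then $\gamma^{\Gamma_p}$ is $p$-available after $\sigma(t)$.
\item If $\gamma$ is a coordinate of $p$, then the sets $p(\sigma(t),\gamma)$ satisfy \textup{(C1)} and \textup{(C2)} with respect to $k'$.
\end{enumerate}
\end{observation}

We shall use three simple ways of extending a condition $p$.

First, for a legal $s$ let $p[s]$ have the same alphabet, the marks $n^p_{|s|+j}$, the sets $p[s](t,\alpha)=p(s\cc t,\alpha)$, and the thresholds
$$k_{p[s]}(\gamma)=\max\{0,\;k_p(\gamma)-|\{i:s(i)\ge\gamma\}|\}.$$
Then $p[s]\le p$, and $t$ is $p[s]$-legal if and only if $s\cc t$ is $p$-legal. If $q\le p$ via $\sigma$ and $t$ is $q$-legal, then $q[t]\le p[\sigma(t)]$. Applying this to $t=0^m\cc\top$, we see that for each $m$ both of the following sets are predense below $p$:
\begin{equation}\label{predense}
\{p[s]:s\text{ is legal},\ |s|=m\},\qquad\{p[s\cc\top]:s\text{ is legal},\ |s|\ge m\}.
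\end{equation}

Second, for an infinite set $H=\{h_0<h_1<\cdots\}\subset\w$ let $p^H\le p$ have the same alphabet and thresholds as $p$. It is given by \eqref{ext} for the simulation with $l_0=0$ and $l_{j+1}=h_j+1$ that puts $t(j)$ at the position $i_j=h_j$ and $0$ elsewhere.

Third, a new coordinate $\alpha$ can be added to $p$. Give it the threshold $k_p(\alpha^{\Gamma_p})$ and the sets $\{i:t(i)>\alpha\}$, and use the simulation $t\mapsto t^{\Gamma_p}$. Combining this with the passage from $p$ to $p[\top^m]$, we see that for each $\alpha<\w_2$ the conditions with $\alpha\in\Gamma_p$ and $k_p(\alpha)=0$ are dense.

Now let $m\ge1$, and let $Z\subset\Gamma_p$ be a finite set containing all letters $\gamma$ with $k_p(\gamma)\le m$. We write $p'\le_{m,Z}p$ if $k_{p'}=k_p$ on $Z$, $k_{p'}>m$ outside $Z$, and $p'\le p$ via a simulation with $l_j=i_j=j$ for all $j<m$. This relation is transitive. It implies that $p$ and $p'$ have the same legal sequences $s$ of length $m$, and that $p'[s]\le p[s]$ for each of them.

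\begin{lemma}\label{graft}
Let $p,m,Z$ be as above and let $s$ be $p$-legal of length $m$. Suppose that $r\le p[s]$ via a simulation $\sigma$ whose stem has all terms $\le s(m-1)$, and that $k_r\le k_{p[s]}$ on $Z$. Then there is $p'\le_{m,Z}p$ with $p'[s]\le r$.
\end{lemma}

\begin{proof}
Replacing $r$ by $r[0^m]$ preserves the assumptions. So we may assume that $r(t\cc\gamma,\alpha)\setminus r(t,\alpha)\subset[|t|+m,\infty)$ for all $t,\gamma,\alpha$. Write $\bar\gamma$ for $\gamma^{\Gamma_p}$. Define a threshold function $k'$ on $\Gamma_r$ by
$$k'(\gamma)=k_p(\gamma)\ \text{ for }\gamma\in Z,\qquad k'(\gamma)=k_p(\bar\gamma)+k_r(\gamma)+m+1\ \text{ for }\gamma\notin Z.$$
By the assumption on $k_r$,
\begin{equation}\label{legal}
\text{if $s\cc t$ is $k'$-legal, then $t$ is $r$-legal.}
\end{equation}

For $u\in\Gamma_r^m$ let $\delta(u)$ be the largest $\delta\le\top$ with $\bar u\wedge\delta=s\wedge\delta$. It is either $\top$ or a term of $\bar u$ or $s$, and $\delta(u)\wedge\eta$ depends only on $u\wedge\eta$. Put $\sigma'(u)=\bar u$ for $|u|<m$. For $|u|=m$ put $\sigma'(u\cc t)=\bar u\cc w$, where $w$ is obtained from $\sigma(t)$ by replacing each term $\gamma$ at an unmarked position with $\gamma\wedge\delta(u)$.

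Then $\sigma'$ is a simulation whose marked positions are $0,\dots,m-1$ and the numbers $m+i_j$. Property (S1) follows from the remark on $\delta(u)$. Property (S2) needs checking only for $j=m-1$. There it holds because either $\bar u(m-1)\ge s(m-1)$ or $\delta(u)\le\bar u(m-1)$.

Let us show that $\sigma'$ preserves legality. Let $u\cc t$ be $k'$-legal, where $|u|=m$, and put $\delta=\delta(u)$. Then $u=\bar u$ is $p$-legal. Since $\delta$ is $\top$ or occurs in $u$ or $s$, and $u\wedge\delta=s\wedge\delta$, the letter $\delta$ is $p$-available after $u$. So the terms of $w$ equal to $\delta$ are legal in $u\cc w$. The terms of $w$ greater than $\delta$ stand at marked positions, and they are legal by Observation~\ref{obs}(1).

To handle the remaining terms, let $t^*$ be obtained from $t$ by replacing all terms $\ge\delta$ with $\top$. Then $s\cc t^*$ is $k'$-legal, so $s\cc\sigma(t^*)$ is $p$-legal by \eqref{legal}. By (S1) we have $(s\cc\sigma(t^*))\wedge\delta=(u\cc w)\wedge\delta$. Hence the terms less than $\delta$ are legal too.

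Let $p'$ have the alphabet $\Gamma_r$ and the thresholds $k'$. Define its marks, and its sets at the coordinates of $p$, by \eqref{ext} with $\sigma'$. At any other coordinate $\alpha$ put $p'(u\cc t,\alpha)=r(t,\alpha)$ for $|u|=m$, and $p'(u,\alpha)=r(\emptyset,\alpha)$ for $|u|<m$. Properties (C1) and (C2) hold at the coordinates of $p$ by Observation~\ref{obs}(2). At the other coordinates they hold by our initial reduction and the choice of $k'$. Thus $p'\le_{m,Z}p$. Since $\delta(s)=\top$, it follows from \eqref{legal} that $p'[s]\le r$ via the identity.
\end{proof}

\begin{lemma}\label{fusion}
Let $p\in\IP$ and let $D_n\subset\IP$, $n\in\w$, be downward closed.
\begin{enumerate}
\item If all $D_n$ are dense, then there is $q\le p$ such that $q[s\cc\top]\in D_{n^q_{|s|}}$ for all legal $s$.
\item Suppose that for each $n$ every $r\le p$ has an extension in $D_n$ with the same alphabet and thresholds, via a simulation with empty stem. Then there is $q\le p$ such that $q[s]\in D_{|s|}$ for all nonempty legal $s$.
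\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $p_1=p$, we construct conditions $p_{m+1}\le_{m,Z_m}p_m$. The finite sets $Z_m$ increase, and by the usual bookkeeping we arrange that their union $\Gamma$ equals $\bigcup_m\Gamma_{p_m}$.

At step $m$ we run through the finitely many legal $s$ of length $m$; in case (1), only through those ending with $\top$. For each of them we apply Lemma~\ref{graft} to the current condition $p'$. In case (2) we use the extension $r\in D_m$ of $p'[s]$ provided by the assumption. In case (1) we choose $r\le p'[s]$ in $D_n$, where $n=n^{p_m}_{m-1}$, and replace it by $r[\top^N]$ with $N$ so large that the thresholds vanish on $Z_m$.

For fixed $j$, $\gamma\in\Gamma$, $t\in\Gamma^{<\w}$, and a coordinate $\alpha$, the values $n^{p_m}_j$, $k_{p_m}(\gamma)$, and $p_m(t,\alpha)$ are eventually constant. Let the eventual values define $q$. If $k_q(\gamma)\le m$, then $\gamma\in Z_m$, so $k_q$ is finite-to-one and $q$ is a condition.

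For fixed $m$ and $t$, the values at $t$ of the composite simulations from $p_{m'}$ to $p_m$ also stabilize as $m'\to\infty$. A $q$-legal sequence is $p_{m'}$-legal for all large $m'$. Hence the limit simulation witnesses $q\le p_m$. Moreover, $q[s]\le p_{m+1}[s]$ for all legal $s$ of length $m$, so $q$ is as required.
\end{proof}

A \emph{word} over $\Gamma$ is a function $w:\w\to\Gamma$ with finitely many nonzero values. A finite sequence \emph{represents} the word obtained by appending zeros to it, and we use the same notation for both.

\begin{lemma}\label{ramsey}
Let $p\in\IP$, and let the words over $\Gamma_p$ be colored with finitely many colors. Then there is $q\le p$ with the same alphabet and thresholds, via a simulation $\sigma$ with empty stem, such that the words $\sigma(t)$ have the same color for all legal $t$ containing $\top$.
\end{lemma}

\begin{proof}
The words form a monoid under the pointwise maximum, which we denote by $+$. Extend this operation to ultrafilters on the set of words by
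$$A\in u+v\iff\{w:\{w':w+w'\in A\}\in v\}\in u.$$
This gives a compact monoid in which the maps $u\mapsto u+v$ are continuous. Each homomorphism $w\mapsto w\wedge\gamma$ extends to a continuous homomorphism $u\mapsto u\wedge\gamma$. By Ellis' lemma, every nonempty closed subsemigroup contains an idempotent. See \cite{HS12} for these facts.

For a letter $\delta$ and $m\in\w$, consider the set of words $w\le\delta$ that vanish below $m$, have at least $m$ terms equal to $\delta$, and have all terms less than $\delta$ legal. Let $\Sigma_\delta$ be the nonempty closed set of ultrafilters containing this set for every $m$. For letters $\gamma\le\delta$ we have
$$\Sigma_\delta+\Sigma_\gamma\subset\Sigma_\delta\qquad\text{and}\qquad\{u\wedge\gamma:u\in\Sigma_\delta\}=\Sigma_\gamma.$$
The inclusion holds because $k_p(\gamma)$ occurrences of $\delta$ make $\gamma$ available. For surjectivity when $\gamma>0$, replace all occurrences of $\gamma$ by $\delta$; the set $\Sigma_0$ consists of the zero word alone.

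By recursion on $\delta\in\Gamma_p$ we choose $u_\delta\in\Sigma_\delta$ such that
\begin{equation}\label{idem}
u_\delta\wedge\gamma=u_\gamma\quad\text{and}\quad u_\delta+u_\gamma=u_\delta\quad\text{for all letters }\gamma\le\delta.
\end{equation}
For $\gamma<\delta$ let $C_\gamma=\{u\in\Sigma_\delta:u\wedge\gamma=u_\gamma,\ u+u_\gamma=u\}$. This is a closed subsemigroup. It is nonempty, since it contains $u+u_\gamma$ whenever $u\in\Sigma_\delta$ and $u\wedge\gamma=u_\gamma$. By the inductive assumption the sets $C_\gamma$ decrease. We let $u_\delta$ be an idempotent in their intersection.

Let $\gamma_1<\dots<\gamma_r=\top$ be the letters with threshold $0$, and put $v=u_{\gamma_1}+\dots+u_{\gamma_r}$. For each $m$, the ultrafilter $v$ contains the set of legal words that vanish below $m$ and take the value $\top$. By \eqref{idem},
$$v_\gamma:=v\wedge\gamma=\Big(\sum_{\gamma_i<\gamma}u_{\gamma_i}\Big)+u_\gamma,$$
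where the sum is taken in increasing order. Using \eqref{idem} again, for $\gamma\le\delta$ we obtain
\begin{equation}\label{absorb}
v_\delta+v_\gamma=v_\delta,\qquad\text{and}\qquad v_\gamma+v_\delta=v_\delta\ \text{ if }k_p(\gamma)=0.
\end{equation}

For a finite sequence $t$ put $v_t=v_{t(0)}+\dots+v_{t(|t|-1)}$, with $v_\emptyset$ the zero word. Call a term a \emph{record} if it exceeds all earlier terms. By \eqref{absorb}, $v_t$ depends only on the records of $t$. If $t\cc t'$ is legal, then the records of $t'$ have thresholds at most $|t|$. This has two consequences:
\begin{itemize}
\item[(a)] for a fixed $t$ there are only finitely many ultrafilters $v_{t'}$ with $t\cc t'$ legal;
\item[(b)] $v_t=v$ for every legal $t$ containing $\top$.
\end{itemize}

Let $A\in v$ be a color class. We shall choose numbers $0=l_0<l_1<\cdots$ and legal words $w_j$ that vanish outside $[l_j,l_{j+1})$ and take the value $\top$ at some position $i_j$. We put $\sigma(t)=\sum_{j<|t|}(w_j\wedge t(j))$, regarded as a sequence of length $l_{|t|}$. The choice will ensure that
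\begin{equation}\label{inv}
A\in\sigma(t)+v_{t'}\quad\text{whenever $t\cc t'$ is legal and contains $\top$.}
\end{equation}

For $t=\emptyset$ this is (b). Suppose that \eqref{inv} holds for $|t|=j$. If $|t|=j$ and $t\cc\gamma\cc t'$ is legal and contains $\top$, then $A\in\sigma(t)+v_\gamma+v_{t'}$. This means that
$$\{w:A\in\sigma(t)+(w\wedge\gamma)+v_{t'}\}\in v.$$
By (a) there are only finitely many such sets. So their intersection contains a legal word $w_j$ that vanishes below $l_j$ and takes the value $\top$. This gives \eqref{inv} for $|t|=j+1$.

Clearly $\sigma$ is a simulation. If $t$ is legal, then so is $\sigma(t)$. Indeed, in $[l_j,l_{j+1})$ the terms less than $t(j)$ are legal because $w_j$ is, and those equal to $t(j)$ are legal by Observation~\ref{obs}(1). Define $q$ by \eqref{ext}. Taking $t'=\emptyset$ in \eqref{inv} completes the proof.
\end{proof}

\section{The generic extension}\label{s_ext}

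Let $G$ be $\IP$-generic over $V$. For $p\in G$ put
$$W_p=\{n^p_j:p[s\cc\top]\in G\text{ for some legal $s$ of length }j\}.$$
By \eqref{predense} this set is infinite. If $q\le p$ are in $G$, then $W_q\subset W_p$ by (S2).

\begin{proposition}\label{qpoint}
For each name $\dot g$ for an element of $\w^\w$, the conditions $q$ forcing that $W_q$ is $\dot g$-sparse are dense. Consequently, there is a $Q$-point in $V[G]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{fusion}(1), below any condition there is $q$ such that $q[s\cc\top]$ decides $\dot g(n^q_{|s|})$ for all legal $s$. Let $N_j$ be the largest of the finitely many values decided for $|s|=j$. Choose $H=\{h_0<h_1<\cdots\}$ with $n^q_{h_{j+1}}>N_{h_j}$ for all $j$. Then $q^H$ is as required. Any free ultrafilter containing the sets $W_p$, $p\in G$, is therefore a $Q$-point.
\end{proof}

\begin{proposition}\label{reap}
Every subset of $\w$ in $V[G]$ contains or is disjoint from an infinite set $E\in V$.
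\end{proposition}

\begin{proof}
Let $\dot A$ be a name for a subset of $\w$. By Lemma~\ref{fusion}(1), below any condition there is $p_0$ such that $p_0[s\cc\top]$ decides $\dot A\cap[0,|s|]$ for all legal $s$.

Let $r\le p_0$ and $n\in\w$. If a legal $s$ has the term $\top$ at a position $\ge n$, then $r[s]$ decides whether $n\in\dot A$. Color a word by $1$ if it is represented by a legal $s$ with $r[s]\Vdash n\in\dot A$, and by $0$ otherwise. Let $r'\le r$ be given by Lemma~\ref{ramsey}. All conditions $r'[t\cc\top]$ with $|t|\ge n$ decide $n\in\dot A$ in the same way, so $r'$ decides it by \eqref{predense}. Now Lemma~\ref{fusion}(2) yields $p\le p_0$ such that $p[s]$ decides whether $|s|\in\dot A$ for every nonempty legal $s$.

For a $p$-legal word $w$ and $e\ge1$, let $\epsilon(w,e)\in\{0,1\}$ be the truth value of $e\in\dot A$ decided by $p[w\uhr e]$. Fix a free ultrafilter $\mathcal E\in V$. Color $w$ by the $\mathcal E$-limit of $\epsilon(w,e)$, and color the other words arbitrarily. Lemma~\ref{ramsey} gives $q\le p$, a simulation $\sigma$ with its numbers $l_j$, and a color $\epsilon$.

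Recursively choose $0=h_0<h_1<\cdots$ and $e_0<e_1<\cdots$ such that $l_{h_j+1}\le e_j\le l_{h_{j+1}}$ and
$$\epsilon(\sigma(t),e_j)=\epsilon\quad\text{for all legal $t$ of length $h_j+1$ with $t(0)=\top$.}$$
This is possible because there are finitely many such $t$. Put $H=\{h_j:j\in\w\}$. Consider a $q^H$-legal sequence of length $j+2$ beginning with $\top$. The first $e_j$ terms of the corresponding $p$-legal sequence consist of one of these $\sigma(t)$ followed by zeros. By \eqref{predense}, the condition $q^H[\top]$ forces that $e_j\in\dot A$ has the truth value $\epsilon$ for every $j$.
\end{proof}

In $V[G]$, any countable family of infinite sets is split by a single set. Hence Proposition~\ref{reap} shows that $\w_1$ is preserved, and $\IS\cap V$ has size $\w_1$ in $V[G]$.

\begin{proposition}\label{cluster}
In $V[G]$, for every map $B:\w_1\times(\IS\cap V)\to\IS$ there is an infinite set $\mu\subset\w$ with the following property. For all $\xi<\w_1$ and $c_0\in\IS\cap V$ there is $c\in\IS\cap V$ such that $c\ge c_0$ and all sufficiently large $a<a'$ in $\mu$ satisfy
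$$a'\le c(a)\quad\text{or}\quad a'>B(\xi,c)(a).$$
\end{proposition}

\begin{proof}
Let $\dot B$ be a name for $B$ that is forced by all conditions to be such a map. By CH there is an elementary submodel $N$ of a large $H(\chi)$ that has size $\w_1$, contains $\IP$ and $\dot B$, and is closed under countable sequences. Let $\alpha=N\cap\w_2\in\w_2$ and
$$\mu=\bigcup\{p(\emptyset,\alpha):p\in G,\ \alpha\in\Gamma_p\}.$$
By (C2) and genericity, $\mu$ is infinite. Fix $\xi$, $c_0$, and a condition $p$ with $\alpha\in\Gamma_p$ and $k_p(\alpha)=0$. It suffices to find $c$ and $r\le p$ forcing the conclusion.

Let $I_i$ be the union of the sets $p(s\cc\gamma,\alpha)\setminus p(s,\alpha)$ over all legal $s\cc\gamma$ of length $i+1$. Choose $c\in\IS$ with $c\ge c_0$ and $I_i\subset[i,c(i)]$ for all $i$. Let $\dot b\in N$ be a name for $\dot B(\xi,c)$. Let $\dot g\in N$ be a name for a function with $\dot g(n^p_i)=n^p_{\dot b(c(i))}$ for all $i$.

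The restriction $p\uhr\alpha$ of $p$ to the alphabet $(\Gamma_p\cap\alpha)\cup\{\top\}$ is a condition, and it belongs to $N$. By Proposition~\ref{qpoint} and elementarity, there is $q\in N$ forcing that $W_q$ is $\dot g$-sparse, with $q\le p\uhr\alpha$ via some $\sigma$. Note that $\Gamma_q\subset\alpha\cup\{\top\}$.

We now amalgamate $p$ and $q$. Let $\Gamma_r=\Gamma_q\cup\Gamma_p$. Let $k_r$ equal $k_q$ on $\Gamma_q$ and $k_p$ on $\Gamma_p\setminus\alpha$, and let $r$ have the marks of $q$. For $t\in\Gamma_r^{<\w}$ put $t^*=t^{\Gamma_q}$; this replaces all terms $\ge\alpha$ with $\top$. Let $\sigma'(t)$ be obtained from $\sigma(t^*)\wedge\alpha$ by putting $t(j)$ at the marked position $i_j$ whenever $t(j)>\alpha$. Then $\sigma'$ is a simulation into $\Gamma_p^{<\w}$, and $\sigma'(t)\wedge\alpha=\sigma(t^*)\wedge\alpha$.

If $t$ is $k_r$-legal, then $t^*$ is $q$-legal, so the terms of $\sigma'(t)$ less than $\alpha$ are legal. Those equal to $\alpha$ are legal since $k_p(\alpha)=0$, and the larger ones by Observation~\ref{obs}(1). Put $r(t,\beta)=q(t^*,\beta)$ for the coordinates $\beta$ of $q$, and $r(t,\beta)=p(\sigma'(t),\beta)$ for the coordinates $\beta$ of $p$. By (C1) the two definitions agree when both apply. By Observation~\ref{obs}(2), $r$ is a condition. We have $r\le p$ via $\sigma'$, and $r\le q$ via $t\mapsto t^*$.

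Suppose that $r\in G$, and let $a\in\mu\setminus p(\emptyset,\alpha)$. Then $a\in p(\sigma'(t),\alpha)$ for some $r$-legal $t$ with $r[t]\in G$. By (C2), the element $a$ is added at a position where $\sigma'(t)$ exceeds $\alpha$. This is a marked position $i=i_j$ with $t^*(j)=\top$. Therefore $a\in I_i$ and $n^p_i=n^q_j\in W_q$.

Finally, let $a<a'$ be elements of $\mu\setminus p(\emptyset,\alpha)$. Choose $i,i'$ with $a\in I_i$, $a'\in I_{i'}$, and $n^p_i,n^p_{i'}\in W_q$. If $i'\le i$, then $a'\le c(i)\le c(a)$. If $i'>i$, then the sparseness of $W_q$ gives $a'\ge i'>b(c(i))\ge b(a)$, where $b=B(\xi,c)$.
\end{proof}

\begin{theorem}\label{menger}
In $V[G]$ we have $\mathfrak d>\w_1$. Moreover, for each array on a Menger space $T$ there is a set $D\subset\IS$ of size at most $\w_1$ such that every $f_x$, $x\in T$, is pointwise bounded by a member of $D$.
\end{theorem}

\begin{proof}
Given functions $b_\xi\in\IS$, $\xi<\w_1$, apply Proposition~\ref{cluster} to $B(\xi,c)=b_\xi\circ c$. For each $\xi$ there is $c$ such that $\nu_\mu(c(a))>b_\xi(c(a))$ for all large $a\in\mu$. So no $b_\xi$ dominates $\nu_\mu$, and $\mathfrak d>\w_1$.

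Now fix an array on a Menger space $T$. For $c\in\IS\cap V$ the sets
$$\{x:f_x\circ c^2\circ f_x\circ c(n)\le m\}=\bigcup_{j\in\w}\{x:f_x(c(n))\le j,\ f_x(c^2(j))\le m\}$$
form an array. Hence there is $b_c\in\IS$ such that for each $x\in T$
\begin{equation}\label{twice}
f_x\circ c^2\circ f_x\circ c(n)\le b_c(n)\quad\text{for infinitely many }n.
\end{equation}
Apply Proposition~\ref{cluster} to $B(\xi,c)=b_c$, and put $h=\nu_\mu$.

Fix $x\in T$. We claim that the set $A=\{e:f_x(e)\le h(e)\}$ meets every infinite subset $E\in V$ of $\w$. Take $c\ge\nu_E$ as in Proposition~\ref{cluster}, and a sufficiently large $n$ satisfying \eqref{twice}. Let $e=\nu_E(n)$. If $e\in A$, we are done. Otherwise the element $a=h(e)$ of $\mu$ satisfies $n<a<f_x(e)\le f_x(c(n))$. Let $e'=\nu_E(c(a))\le c^2(a)$. Then $h(e')$ is an element of $\mu$ greater than $c(a)$, and so
$$h(e')>b_c(a)\ge b_c(n)\ge f_x(c^2(a))\ge f_x(e').$$
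Thus $e'\in A\cap E$, which proves the claim.

By Proposition~\ref{reap}, the set $A$ contains an infinite $E\in V$. Then $f_x\le f_x\circ\nu_E\le h\circ\nu_E$. So we can take $D=\{h\circ\nu_E:E\in[\w]^\w\cap V\}$.
\end{proof}

\section{Characterizing the $o$-boundedness of free topological groups}\label{s_final}

A subset of a topological group is \emph{$\w$-narrow} if, for every neighborhood $U$ of the identity, it lies in $CU\cap UC$ for some countable $C$. We need two results going back to I.~Guran \cite{Gu81}, see \cite[\S3.4 and \S5.1]{AT08}. First, a topological group algebraically generated by an $\w$-narrow set is $\w$-narrow. Second, every $\w$-narrow group embeds into a product of second countable groups.

\begin{proof}[Proof of Theorem~\ref{main}]
$(4)\Ra(3)$. Let $U$ be a neighborhood of the identity in $F(X)$. Take a continuous left-invariant pseudometric on $F(X)$ whose unit ball at the identity lies in $U$. The corresponding metric quotient of $X$ is Lindel\"of by (4), so $X\subset CU$ for a countable $C$. The same argument works on the right. Hence $X$ is $\w$-narrow in $F(X)$, and so is $F(X)$ itself.

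Given neighborhoods $U_n$ of the identity, we can therefore find a continuous homomorphism $\pi$ of $F(X)$ onto a second countable group and neighborhoods $V_n$ of the identity of that group with $\pi^{-1}(V_n)\subset U_n$. The subspace $\pi(X)$ is chain Scheepers and generates the group. Proposition~\ref{upper} provides finite sets for the sequence $\la V_n\ra$. Lifting them to finite subsets of $F(X)$, we obtain (3).

$(3)\Ra(2)$. Each neighborhood of the identity in the $j$-th power of $F(X)$ contains the $j$-th Cartesian power of a neighborhood in $F(X)$. If the sets $K_n$ are given by (3) for $\la U_n\ra$, then the $j$-th Cartesian powers of the sets $K_nU_n$ cover $F(X)^j$.

The implication $(2)\Ra(1)$ is trivial.

$(1)\Ra(4)$. If $T$ is a continuous metrizable image of $X$, then $F(T)$ is a continuous homomorphic image of $F(X)$. Hence it is $o$-bounded, and Proposition~\ref{lower} applies.
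\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail} and Corollary~\ref{bd}]
Proposition~\ref{hyp} and Theorem~\ref{example} give a Scheepers space $X\subset\w^\w$ that is not chain Scheepers. Continuous images of $X$ are Scheepers, so $A(X)$ is $o$-bounded by Theorem~\ref{ab}. By Theorem~\ref{main}, $F(X)$ is not. In particular, (E) fails if $\mathfrak b=\mathfrak d$ and there is a $Q$-point. If there are no $Q$-points, then (E) follows from Theorems~\ref{ab} and \ref{main} and Proposition~\ref{noQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Work in the model $V[G]$ of Section~\ref{s_ext}. It contains a $Q$-point by Proposition~\ref{qpoint}. Given an array on a Menger space, let $D$ be as in Theorem~\ref{menger}. The semigroup generated by $D$ has size at most $\w_1<\mathfrak d$, so it is not dominating. Hence neither is the semigroup generated by the functions $f_x$, and the space is chain Scheepers by Lemma~\ref{semigroup}. Now (E) follows from Theorems~\ref{ab} and \ref{main}.
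\end{proof}

\begin{remark}
By Theorems~\ref{ab} and \ref{main}, the statement (E) says exactly that every metrizable Scheepers space is chain Scheepers. Corollary~\ref{bd} expresses this in terms of ultrafilters when $\mathfrak b=\mathfrak d$. We do not know of an equivalent of (E) in terms of ultrafilters or cardinal characteristics that is also valid when $\mathfrak b<\mathfrak d$. By Theorem~\ref{model}, the absence of $Q$-points is not one.
\end{remark}

\end{document}
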